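# Quantum partition of kinetic energy in an arbitrary potential: sharp bounds at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum analogue of the energy equipartition theorem writes the mean kinetic energy $E_k$ of a Brownian particle as an average of oscillator energies over a frequency distribution $\mathbb P$. For linear systems $\mathbb P$ is explicit, but for nonlinear ones the general theorem says only that it is non-negative and normalized. We consider the Caldeira–Leggett model with a confining potential of arbitrary shape, at any coupling and any positive temperature, and prove that the two solvable cases are extremal. Every $\mathbb P$ dominates the free-particle distribution in increasing convex order and obeys a pointwise bound fixed by the thermostat alone. In particular, the free-particle value of $E_k$ is the infimum over all potentials. At a given variance or Fisher information of the position, $E_k$ is minimized by the damped harmonic oscillator and by no other potential. We also obtain a sharp upper bound on $E_k$ and a sharp bound on the Fisher information of the momentum.

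---

The classical energy equipartition theorem, which goes back to Waterston, Maxwell and Boltzmann, is useful because the value $E_k=k_BT/2$ can be written down without knowing the forces. Its quantum analogue, proposed by Bialas, Spiechowicz and Łuczka [1], reads

$$
E_k=\int\mathcal E_k(\omega)\,\mathbb P(d\omega),\qquad \mathcal E_k(\omega)=\frac{\hbar\omega}{4}\coth\frac{\hbar\omega}{2k_BT}. \tag{1}
$$

The distribution $\mathbb P$ is known for a free Brownian particle, for a harmonic oscillator [1,2] and for general quadratic systems [3]. Łuczka [4] proved that Eq. (1) holds for arbitrary confining potentials, with $\mathbb P$ non-negative and normalized. In that generality $\mathbb P$ is defined through the unsolved nonlinear dynamics, and these two properties say no more about $E_k$ than $E_k\ge k_BT/2$. The inversion method of Tong and Wang [5] needs the energy at all temperatures as its input.

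Other estimates come from uncertainty relations. Wang [6] showed that $E_k$ is at least the kinetic energy of an *undamped* oscillator with the same temperature and position variance. The von Weizsäcker–Stam inequality [7,8] bounds $E_k$ from below by the Fisher information of the position, and thermal bounds on Fisher information are given in Ref. [9]. The Falk–Bruch inequality [10,11] provides an upper bound. The thermostat spectrum does not enter the inequalities of Refs. [6–8]. In a wide trap they give at best $k_BT/2$, and so they miss the kinetic energy induced by the thermostat, which dominates at low temperature. Here we find the best possible bounds for every thermostat spectrum.

We study the Caldeira–Leggett Hamiltonian [12]

$$
H=\frac{p^2}{2M}+U(x)+\sum_i\left[\frac{p_i^2}{2m_i}+\frac{m_i\omega_i^2}{2}\Big(q_i-\frac{c_ix}{m_i\omega_i^2}\Big)^2\right],\qquad J=\sum_i\frac{c_i^2}{m_i\omega_i^2}\,\delta_{\omega_i}. \tag{2}
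$$

We assume that $U\in C^2$, that $U''$ grows at most polynomially, and that $U(x)\ge C_1|x|^\delta-C_2$ with $C_1,\delta>0$. Neither convexity nor symmetry is required. The thermodynamic limit means that the spectral measure in Eq. (2) converges weakly to a finite measure on $(0,\infty)$, again denoted by $J$. The dissipation function is $\gamma(t)=\int\cos(\omega t)\,J(d\omega)$.

Averages refer to the Gibbs state of $H$. For a finite thermostat let $\epsilon_\alpha$ be the energy levels, $\rho_\alpha$ their probabilities and $\hbar\omega_{\alpha\sigma}=\epsilon_\alpha-\epsilon_\sigma$. The distribution of Refs. [1,4] is

$$
\mathbb P=\frac1M\sum_{\alpha,\sigma}\kappa_{\alpha\sigma}|p_{\alpha\sigma}|^2\,\delta_{|\omega_{\alpha\sigma}|},\qquad \kappa_{\alpha\sigma}=\frac{\rho_\sigma-\rho_\alpha}{\epsilon_\alpha-\epsilon_\sigma}, \tag{3}
$$

with $\kappa_{\alpha\sigma}=\rho_\alpha/k_BT$ for equal energies.

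For a positive measure $\mu$ on $[0,\infty)$ put $\hat\gamma_\mu(z)=\int z(z^2+\omega^2)^{-1}\mu(d\omega)$. Thus $\hat\gamma\equiv\hat\gamma_J$ is the Laplace transform of $\gamma(t)$. We use the Herglotz–Cauer theorem [13]: a function that is analytic with non-negative real part for $\operatorname{Re}z>0$, and real for $z>0$, has a unique representation $cz+\hat\gamma_\mu(z)$ with $c\ge0$ and $\mu\ge0$. For finite $\mu$, therefore, the relation

$$
\int\frac{z}{z^2+\omega^2}\,\mathbb P[\mu](d\omega)=\frac{M}{Mz+\hat\gamma_\mu(z)} \tag{4}
$$

defines a probability measure $\mathbb P[\mu]$. Its second moment is $\mu([0,\infty))/M$, as one sees by letting $z\to\infty$.

The solvable cases of Ref. [1] are $\mathbb P_\Omega=\mathbb P[J+M\Omega^2\delta_0]$. They describe the free particle for $\Omega=0$ and the oscillator of frequency $\Omega$ for $\Omega>0$, and they do not depend on temperature. With $\nu_n=2\pi nk_BT/\hbar$ and $K_n=M\nu_n^2+\nu_n\hat\gamma(\nu_n)$, the corresponding kinetic energy and position variance are [14]

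$$
E(\Omega)=\frac{k_BT}{2}+k_BT\sum_{n\ge1}\Big(1-\frac{M\nu_n^2}{K_n+M\Omega^2}\Big),\qquad
X(\Omega)=\frac{k_BT}{M\Omega^2}+\sum_{n\ge1}\frac{2k_BT}{K_n+M\Omega^2}. \tag{5}
$$

The function $E$ increases strictly from $E(0)$ to infinity, while $X$ decreases strictly from infinity to zero.

Finally, the Fisher information of the position is

$$
I_x=\sup_\phi\frac{\langle\phi'(x)\rangle^2}{\langle\phi(x)^2\rangle}, \tag{6}
$$

where $\phi$ runs over real smooth functions of compact support. It equals $\int\varrho'^2/\varrho$ for a density $\varrho$, and the Cramér–Rao inequality gives $I_x\ge1/\operatorname{Var}x$. The quantity $I_p$ is defined in the same way for the momentum.

**Theorem:** Let $T>0$. The measure $\mathbb P$ and the distributions of $x$ and $p$ have thermodynamic limits, in which Eq. (1) remains valid. For finite thermostats and in this limit the following statements hold.

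**(A)** There is a positive measure $J_U$ on $[0,\infty)$, of total mass $\langle U''\rangle$, such that

$$
\mathbb P=\mathbb P[J+J_U]. \tag{7}
$$

It is concentrated at $\omega=0$ if and only if $U$ is quadratic.

**(B)** For every convex non-decreasing function $f$,

$$
\int f\,d\mathbb P\ge\int f\,d\mathbb P_0. \tag{8}
$$

On any open interval where $J$ has a continuous positive density, $\mathbb P$ also has a density, and $\mathbb P(\omega)\le4M/[\pi^2J(\omega)]$.

**(C)** The information $I_x$ is finite. If $X(\Omega_F)=1/I_x$ and $M\Omega_U^2=\langle U''\rangle$, then

$$
E(0)<E(\Omega_F)\le E_k\le E(\Omega_U). \tag{9}
$$

**(D)** If $X(\Omega_V)=\operatorname{Var}x$, then

$$
E(\Omega_V)\le\frac{1}{2MI_p}\le E_k. \tag{10}
$$

For quadratic $U$ all non-strict inequalities in Eqs. (9) and (10) are equalities. For every other $U$, those in Eq. (9) and the first one in Eq. (10) are strict.

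**Proof:** We set $\hbar=M=1$ and $\beta=1/k_BT$. After the thermostat is traced out, the density matrix of the particle is a Wiener integral over paths $x(\tau)$, $0\le\tau\le\beta$, with the weight [14]

$$
\exp\Big[-\int_0^\beta U(x(\tau))\,d\tau-\Phi\Big],\qquad \Phi=\frac12\sum_{n\ne0}|\nu_n|\hat\gamma(|\nu_n|)\,x_n^2. \tag{11}
$$

Here $x_n=\int_0^\beta f_nx\,d\tau$, where $f_n=\sqrt{2/\beta}\cos\nu_n\tau$ for $n>0$ and $f_n=\sqrt{2/\beta}\sin\nu_n\tau$ for $n<0$. Note that $0\le\nu\hat\gamma(\nu)\le\gamma(0)$.

By Jensen's inequality the weight is at most $\beta^{-1}\int_0^\beta e^{-\beta U(x(\tau))}d\tau$. For a fixed difference of the endpoints, this majorant times any power of $\sup|x(\tau)|$ is integrable, as one sees by integrating first over rigid translations of the path. Hence all moments of $x$ are finite. For a finite thermostat the partition function is finite for all $\beta$. So is $\langle H\rangle$, and therefore $p,q_i,p_i$ have finite second moments.

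**(A)** We begin with a finite thermostat. In the eigenbasis of $H$ introduce the Kubo–Mori product [15] and the time derivative,

$$
(A,B)=\sum_{\alpha,\sigma}\kappa_{\alpha\sigma}\overline{A_{\alpha\sigma}}B_{\alpha\sigma},\qquad (DA)_{\alpha\sigma}=i\omega_{\alpha\sigma}A_{\alpha\sigma}. \tag{12}
$$

The operator $D$ is skew-adjoint. Put $\Lambda=-D^2$ and $h(t)=2\mathcal E_k(\sqrt t)$. We have $\kappa_{\alpha\sigma}\omega_{\alpha\sigma}=\rho_\sigma-\rho_\alpha$ and $\kappa_{\alpha\sigma}h(\omega_{\alpha\sigma}^2)=(\rho_\alpha+\rho_\sigma)/2$. Observables with finite second moments therefore obey

$$
(DA,B)=-i\langle[A,B]\rangle,\qquad (A,h(\Lambda)A)=\langle A^2\rangle, \tag{13}
$$

with absolutely convergent sums. Since $\mathbb P$ is the spectral measure of $\sqrt\Lambda$ in the vector $p$, the second identity gives Eq. (1).

Let $g_i=c_i/(\sqrt{m_i}\,\omega_i)$, $u_i=p_i/\sqrt{m_i}$ and $v_i=\sqrt{m_i}\,\omega_iq_i-g_ix$. The Heisenberg equations that do not contain $U$ are

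$$
Dx=p,\qquad D(\sqrt{m_i}\,q_i)=u_i,\qquad Du_i=-\omega_iv_i,\qquad Dv_i=\omega_iu_i-g_ip. \tag{14}
$$

By Eqs. (13) and (14) and the canonical commutation relations, the vectors $p,u_i,v_i$ are orthonormal.

For $\operatorname{Re}z>0$ let $y=(z-D)^{-1}p$ and $R(z)=(p,y)=\int z(z^2+\omega^2)^{-1}d\mathbb P$. Taking the product of $(z-D)y=p$ with $u_i$ and with $v_i$, we find

$$
(u_i,y)=\frac{g_i\omega_iR}{z^2+\omega_i^2},\qquad (v_i,y)=\frac{g_izR}{z^2+\omega_i^2}.
$$

Taking the product with $y$ and applying Bessel's inequality gives

$$
\operatorname{Re}R=\|y\|^2\operatorname{Re}z\ge|R|^2\Big(1+\sum_ig_i^2\frac{|z|^2+\omega_i^2}{|z^2+\omega_i^2|^2}\Big)\operatorname{Re}z=|R|^2\operatorname{Re}[z+\hat\gamma(z)].
$$

Consequently

$$
\operatorname{Re}\big[1/R(z)-z-\hat\gamma(z)\big]\ge0. \tag{15}
$$

The Herglotz–Cauer theorem represents the bracket as $cz+\hat\gamma_{J_U}(z)$, and $c=0$ because $zR(z)\to1$. This is Eq. (7). For $\theta>0$ it reads

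$$
G(\theta)\equiv\int\frac{\mathbb P(d\omega)}{\omega^2+\theta^2}=\frac1{\theta^2+\theta\hat\gamma(\theta)+\Pi(\theta)},\qquad \Pi(\theta)=\int\frac{\theta^2}{\theta^2+\omega^2}J_U(d\omega). \tag{16}
$$

We extend $G$ and $\Pi$ to even functions, defined at zero by their limits.

To find the mass of $J_U$, let $\mathbf E$ be the average over closed paths with the weight (11). Expanding the imaginary-time correlation function in eigenstates and using $Dx=p$, we get $\mathbf E x_n^2=G(\nu_n)$ for $n\ge1$. Put $F_n=\int_0^\beta f_nU'(x)\,d\tau$, and let $\partial_n$ be the derivative in the direction $f_n$. Gaussian integration by parts gives $\mathbf E[(K_nx_n+F_n)Q]=\mathbf E[\partial_nQ]$. The choices $Q=x_n$ and $Q=K_nx_n+F_n$ yield $1$ and $K_n+\langle U''\rangle$, respectively. Expanding the square of $K_nx_n+F_n-x_n/G(\nu_n)$ thus gives

$$
\langle U''\rangle-\Pi(\nu_n)=\mathbf E\big[(F_n-\Pi(\nu_n)x_n)^2\big]. \tag{17}
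$$

Hence $\Pi$ is bounded. Parseval's identity implies $\mathbf EF_n^2\to0$ and $\mathbf Ex_n^2\to0$. Therefore $\Pi(\nu_n)\to\langle U''\rangle$, which is the mass of $J_U$.

Now take the thermodynamic limit. The functional $\Phi$ converges for every path. By dominated convergence, so do the distribution of $x$ and the quantities $\operatorname{Var}x$, $\langle U''\rangle$, $\mathbf Ex_n^2$ and $\langle e^{iap}\rangle$. The second moments $\gamma(0)+\langle U''\rangle$ of the measures $\mathbb P$ stay bounded. These measures are thus tight and $\mathcal E_k$ is uniformly integrable. The momentum distributions have bounded variances, so they converge too.

Any two limit points of $\mathbb P$ give the same values $R(\nu_n)$. A bounded analytic function in $\operatorname{Re}z>\nu_1/2$ that vanishes at all $\nu_n$ is zero, because $\sum1/\nu_n=\infty$. The limit is therefore unique. Equations (1) and (15) and the identity $\mathbf Ex_n^2=G(\nu_n)$ pass to the limit, and the derivation of Eqs. (16) and (17) applies unchanged.

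If $J_U$ is concentrated at zero, both sides of Eq. (17) vanish. The continuous functional $F_1-\Pi(\nu_1)x_1$ then vanishes on all closed paths, since the path measure has full support. Its derivative in the direction $f_1$ at the constant path $x$ is $U''(x)-\Pi(\nu_1)$, so $U$ is quadratic.

Conversely, for quadratic $U$ the state is Gaussian and $\mathbb P=\mathbb P_\Omega$, with $\Omega_F=\Omega_V=\Omega_U=\Omega$. This also proves the stated equalities in (C) and (D).

**(B)** Equation (15) implies $\operatorname{Re}R\le1/\operatorname{Re}(1/R)\le1/\operatorname{Re}\hat\gamma$. Let $z$ approach $i\omega$. Then $(2/\pi)\operatorname{Re}R\,d\omega$ converges vaguely to $\mathbb P$, while $(2/\pi)\operatorname{Re}\hat\gamma\to J(\omega)$ locally uniformly on the given interval. The pointwise bound follows.

For Eq. (8) we show that $\int f\,d\mathbb P[\mu+s\eta]$ is non-decreasing in $s\in[0,1]$ for finite positive measures $\mu$ and $\eta$. Suppose first that they have finite support, and symmetrize all measures about the origin. By Eq. (4), the Cauchy transform of $P_s=\mathbb P[\mu+s\eta]$ satisfies

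$$
C_s(\zeta)=\Big[\zeta-\int\frac{(\mu+s\eta)(d\xi)}{\zeta-\xi}\Big]^{-1},\qquad \partial_sC_s=C_s^2\int\frac{\eta(d\xi)}{\zeta-\xi}.
$$

All supports lie in one bounded interval. Multiplying by a polynomial $f$ and integrating around this interval gives

$$
\frac{d}{ds}\int f\,dP_s=\iiint f[\xi,\xi',\xi'']\,P_s(d\xi)\,P_s(d\xi')\,\eta(d\xi''),
$$

where $f[\dots]$ denotes a divided difference. The right-hand side is non-negative if $f$ is convex on the interval.

Approximation by Bernstein polynomials, which preserve convexity, extends the monotonicity to $f=(|\xi|-c)_+$ with $c\ge0$. Weak approximation of $\mu$ and $\eta$ removes the assumption of finite support, because the second moments of $P_s$ remain bounded. Every convex non-decreasing function on $[0,\infty)$ is a constant plus a positive mixture of these functions. The choice $\mu=J$, $\eta=J_U$ proves Eq. (8).

**(C) and (D)** Assume that $U$ is not quadratic. By (A), $\Pi$ then increases strictly with $|\theta|$. Put $\theta_j=j\pi/\beta$ for $j\in\mathbb Z$. The partial fraction expansions of $\coth$ and $\tanh$ are

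$$
\frac{h(t)}{t}=\frac1\beta\sum_{j\ \rm even}\frac1{t+\theta_j^2},\qquad \frac1{h(t)}=\frac4\beta\sum_{j\ \rm odd}\frac1{t+\theta_j^2}. \tag{18}
$$

The first one turns Eq. (1) into

$$
E_k=\frac1{2\beta}+\frac1\beta\sum_{n\ge1}\Big(1-\frac{\nu_n^2}{K_n+\Pi(\nu_n)}\Big). \tag{19}
$$

Since $0<\Pi(\nu_n)<\langle U''\rangle$, we obtain $E(0)<E_k<E(\Omega_U)$.

For the remaining inequalities fix $\Omega>0$. Let $G_\Omega$ be the function (16) for the oscillator of frequency $\Omega$ in the same thermostat, and define

$$
\Delta_j=G(\theta_j)-G_\Omega(\theta_j)=G(\theta_j)G_\Omega(\theta_j)\,[\Omega^2-\Pi(\theta_j)], \tag{20}
$$

$$
S_x=\sum_{j\ \rm odd}\theta_j^2\Delta_j,\qquad S_p=-\sum_{j\ \rm odd}\Delta_j.
$$

We have $\Delta_j=O(j^{-4})$. As $|j|$ grows, $\Delta_j$ changes sign at most once, from positive to negative. We first bound $I_x$ and $I_p$ in terms of these odd sums. We then compare the odd sums with the even ones, which control $E_k$ and $\operatorname{Var}x$.

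*Step 1.* For a finite thermostat we claim that

$$
S_x\ge0\ \Rightarrow\ I_x\le\frac1{X(\Omega)}-\frac{4S_x}{\beta},\qquad
S_p\ge0\ \Rightarrow\ I_p\le\frac1{2E(\Omega)}-\frac{S_p}{\beta^3E(\Omega)^2}. \tag{21}
$$

Equation (13) and the Cauchy–Schwarz inequality give the quantum Cramér–Rao bound [16],

$$
|\langle[A,B]\rangle|^2\le(A,\Lambda h(\Lambda)^{-1}A)\,\langle B^2\rangle.
$$

As in variational quantum metrology [17], we add to $A$ thermostat operators that commute with $B$. Let $a=a_0p+\sum_ia_iu_i$ with real coefficients. Take first $A=a$ and $B=\phi(x)$. Take next $A=a_0x+\sum_ia_i\sqrt{m_i}\,q_i$, for which $DA=a$, and $B=\phi(p)$. This gives

$$
a_0^2I_x\le(a,\Lambda h(\Lambda)^{-1}a),\qquad a_0^2I_p\le(a,h(\Lambda)^{-1}a). \tag{22}
$$

By Eq. (14), $\Lambda u_i=\omega_i^2u_i-\omega_ig_ip$. The resolvent $r=(\Lambda+\theta^2)^{-1}$ therefore satisfies $ru_i=(u_i+\omega_ig_i\,rp)/(\omega_i^2+\theta^2)$, and orthonormality yields

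$$
(p,ra)=w(\theta)G(\theta),\qquad (a,ra)=\sum_i\frac{a_i^2}{\omega_i^2+\theta^2}+w(\theta)^2G(\theta), \tag{23}
$$

where $w(\theta)=a_0+\sum_ia_i\omega_ig_i/(\omega_i^2+\theta^2)$. The potential enters Eq. (23) only through $G$.

We choose the coefficients from the harmonic model. There $\Lambda p=(\Omega^2+\sum_ig_i^2)p-\sum_i\omega_ig_iu_i$, so $\Lambda$ acts on the span of $p,u_i$ as a real positive definite matrix. For a positive function $\psi$, let $a_0,a_i$ be the coefficients of $\psi(\Lambda)p$ in that model. Then

$$
a_0=\int\psi(\omega^2)\,d\mathbb P_\Omega,\qquad w(\theta)=\frac1{G_\Omega(\theta)}\int\frac{\psi(\omega^2)}{\omega^2+\theta^2}\,d\mathbb P_\Omega,
$$

and the harmonic value of $(a,\psi(\Lambda)^{-1}a)$ is $a_0$.

Thus $w(\theta)$ is an average of $\psi$. Increasing $\theta$ to $\theta'$ multiplies the weight by $(\omega^2+\theta^2)/(\omega^2+\theta'^2)$, which increases with $\omega$. By Chebyshev's integral inequality, if $\psi$ is monotone then $w$ is monotone in $|\theta|$ in the same direction.

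For the position take $\psi(t)=h(t)/t$. Then $a_0=X(\Omega)$, and $w$ decreases to $a_0$. Subtracting the harmonic value from the right-hand side of Eq. (22), with the help of Eqs. (18) and (23), we get

$$
a_0^2I_x\le a_0-\frac4\beta\sum_{j\ \rm odd}w(\theta_j)^2\theta_j^2\Delta_j.
$$

Because $\Delta_j$ changes sign at most once, there is a number $w_*\ge a_0$ with $[w(\theta_j)^2-w_*^2]\Delta_j\ge0$ for all odd $j$. The sum is thus at least $w_*^2S_x\ge a_0^2S_x$.

For the momentum take $\psi=h$. Then $a_0=2E(\Omega)$, and $w\ge1/\beta$ is non-decreasing. In the same way

$$
a_0^2I_p\le a_0+\frac4\beta\sum_{j\ \rm odd}w(\theta_j)^2\Delta_j\le a_0-\frac{4S_p}{\beta^3}.
$$

This proves Eq. (21).

In the thermodynamic limit $X(\Omega)$, $E(\Omega)$, $S_x$ and $S_p$ converge by dominated convergence, and Fisher information is lower semicontinuous by Eq. (6). Each implication in Eq. (21) therefore holds in the limit whenever its sum is strictly positive.

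*Step 2.* For a finite thermostat, Eq. (13) and $Dx=p$ give

$$
\operatorname{Var}x\ge\int\frac{h(\omega^2)}{\omega^2}\,d\mathbb P=\frac1\beta\sum_{j\ \rm even}G(\theta_j), \tag{24}
$$

where only the terms with $\omega_{\alpha\sigma}=0$ have been dropped. This inequality passes to the limit by lower semicontinuity. In particular $G(0)<\infty$, so $\mathbb P$ has no atom at zero. From now on the thermostat may be finite or infinite.

Consider the function

$$
b_0(t)=\frac1\beta\sum_{j\in\mathbb Z}\frac{(-1)^j}{t+\theta_j^2}=\frac1{\sqrt t\,\sinh(\beta\sqrt t)}=\frac1{\beta t}\prod_{j\ge1}\Big(1+\frac t{\theta_j^2}\Big)^{-1}.
$$

Put $b_1=tb_0$ and $b_2=(t+\theta_1^2)b_1$. Each multiplication removes one factor of the product, so all three functions are log-convex and have negative derivative for $t>0$. Their first divided differences are therefore negative and their second divided differences are positive.

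Computing these differences term by term, we find for $l=0,1$ and $t,t',s>0$ (with $\theta_0^0=1$)

$$
\frac1\beta\sum_j\frac{(-1)^{j+l}\theta_j^{2l}}{(t+\theta_j^2)(t'+\theta_j^2)}=-b_l[t,t']>0, \tag{25}
$$

$$
\frac1\beta\sum_j\frac{(-1)^{j+l}\theta_j^{2l}(\theta_l^2-\theta_j^2)}{(t+\theta_j^2)(t'+\theta_j^2)(s+\theta_j^2)}=b_{l+1}[t,t',s]>0. \tag{26}
$$

By Eq. (16), the last factor in Eq. (20) can be written as

$$
\Omega^2-\Pi(\theta_j)=\Omega^2-\Pi(\theta_l)+\int_{(0,\infty)}\frac{\theta_l^2-\theta_j^2}{\omega^2+\theta_j^2}\;\frac{\omega^2J_U(d\omega)}{\omega^2+\theta_l^2}.
$$

The last fraction is a positive measure, and it is non-zero by (A). Integrate Eq. (26) over $s=\omega^2$ with this measure, and add Eq. (25) multiplied by $\Omega^2-\Pi(\theta_l)$. Then average $\sqrt t$ over $\mathbb P$ and $\sqrt{t'}$ over $\mathbb P_\Omega$. All sums and integrals converge absolutely, since $\Pi$ is bounded, $G(0)$ and $G_\Omega(0)$ are finite, and $GG_\Omega\le\theta^{-4}$. The result is

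$$
\sum_j(-1)^{j+l}\theta_j^{2l}\Delta_j>0\qquad\text{whenever }\Omega^2\ge\Pi(\theta_l). \tag{27}
$$

To finish (C), choose $\Omega>0$ with $E(\Omega)=E_k$. By Eq. (19), $\sum_{j\ \rm even}\theta_j^2\Delta_j=0$. This forces $\Omega^2>\Pi(\theta_1)$, for otherwise every term with $j\ne0$ would be negative. Equation (27) with $l=1$ gives $S_x>0$, and Step 1 gives $I_x<1/X(\Omega)$. Hence $\Omega_F<\Omega$ and $E(\Omega_F)<E_k$.

To finish (D), choose $\Omega=\Omega_V$. By Eq. (24), $\sum_{j\ \rm even}\Delta_j\le0$. If $\Omega^2\ge\Pi(0)$, Eq. (27) with $l=0$ gives $S_p>0$. Otherwise all $\Delta_j$ are negative, and again $S_p>0$. Step 1 yields $I_p<1/[2E(\Omega_V)]$. The second inequality in Eq. (10) is the classical Cramér–Rao inequality. ∎

We now give two examples. The first is the Drude model $\gamma(t)=(\gamma_0/\tau_c)e^{-t/\tau_c}$, for which $J(\omega)=2\gamma_0/[\pi(1+\omega^2\tau_c^2)]$. For every admissible potential and every temperature,

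$$
\mathbb P(\omega)\le\frac{2M(1+\omega^2\tau_c^2)}{\pi\gamma_0},\qquad
E_k>\frac\hbar4\int\omega\,d\mathbb P_0=\frac\hbar{2\pi}\int_0^\infty\frac{\gamma_0\,d\nu}{M\nu(1+\nu\tau_c)+\gamma_0}.
$$

For $\gamma_0\tau_c=M/4$ the last expression equals $\hbar\gamma_0/(\pi M)$. No choice of trap and no cooling of the thermostat brings the kinetic energy below this value.

The second example is a potential with $M\Omega_-^2\le U''\le M\Omega_+^2$ and $\Omega_->0$, such as a parabola with a weak cosine modulation. Its path measure is the Gaussian measure of the oscillator $\Omega_-$ multiplied by a log-concave weight. Such a weight cannot increase the variance of a linear functional [18]. Hence $\Omega_V\ge\Omega_-$, and

$$
\int\mathcal E_k\,d\mathbb P_{\Omega_-}\le E_k\le\int\mathcal E_k\,d\mathbb P_{\Omega_+}.
$$

The kinetic energy of this nonlinear system is thus enclosed, at all temperatures, by two formulas of type (1) with explicit, temperature-independent distributions.

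The theorem also controls the statistical moments of the random frequency $\xi$ distributed according to $\mathbb P$. By (A), $\langle\xi^2\rangle=[\gamma(0)+\langle U''\rangle]/M$. By (B), every moment of order at least one is bounded below by its free-particle value.

## Discussion

We close with several remarks on the scope of the theorem and its relation to earlier work.

- **Optimality.** The oscillator attains the bounds in (C) and (D) for every $J$ and $T$, and for every value of $I_x$, $\operatorname{Var}x$ or $\langle U''\rangle$. No better bound in terms of any one of these quantities exists. Letting $\Omega\to0$ gives $\inf_UE_k=E(0)$. The pointwise bound in (B) is attained at a frequency $\omega$ by the oscillator with $M\Omega^2=M\omega^2+\omega\operatorname{Im}\hat\gamma(i\omega+0)$, whenever this number exists and is positive.

- **Earlier bounds.** The damped oscillator itself obeys the inequalities of Refs. [6–8,10], so Eqs. (9) and (10) are at least as strong as those inequalities for the model (2). For $J\ne0$ the gain can be arbitrarily large. As $\operatorname{Var}x\to\infty$, Wang's bound tends to $k_BT/2$, whereas Eq. (10) gives $E(0)$, which stays positive as $T\to0$. For $J=0$ our lower bounds are of the type obtained in Ref. [9], and we claim no novelty in that case.

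- **Origin of part (A).** Mori's formalism [15] shows that the total memory spectrum $J+J_U$ is positive. Positivity of $J_U$ alone is a precise form of the familiar causality of a self-energy [19]. At Matsubara frequencies it is an infrared bound [11,20], and $\Pi\le\langle U''\rangle$ is an inequality of Bogoliubov type. The main new statements are Eq. (8) and the sharp lower bounds in (C) and (D) at non-zero coupling, together with their equality cases.

- **Other environments.** For a finite thermostat, $U(x)$ may be replaced by a lower-bounded operator that commutes with $x$ and also acts on further degrees of freedom, such as spins, fermions or other distinguishable particles. It suffices that the Gibbs state exists and that $x,p,q_i,p_i$ have finite second moments. Equations (13) and (14) are then unchanged, and so are the proofs of Eq. (7), of the bound $\operatorname{Re}R\le M/\operatorname{Re}\hat\gamma$ and of the lower bounds in (C) and (D), now without the claim of strictness. The mass of $J_U$ may be infinite, in which case absolute convergence follows from $E_k<\infty$. In this larger class every finitely supported $J_U$ with an atom at zero is realized by a harmonic trap and additional oscillators.

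- **What is not proved.** The theorem concerns the equilibrium state, as does Ref. [4], and does not address relaxation from a factorized initial state. The measure $J_U$ may depend on $T$ and $J$, and we have not computed it in closed form.

In conclusion, the explicit partition formulas for the free Brownian particle and the damped oscillator also govern nonlinear systems. The first gives the infimum of the kinetic energy in a given thermostat. The second gives the least kinetic energy compatible with a given localization of the particle, and the greatest compatible with a given mean curvature of the potential.
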